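\documentclass{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newcommand{\rem}{\mathrm{Rm}}
\newcommand{\ric}{\mathrm{Ric}}

\title{Bounded Ricci curvature under the Ricci flow:\\
a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\maketitle

\begin{abstract}
Let $g(t)$, $t\in[0,T)$, be a Ricci flow on a compact manifold, with
$T<\infty$. Nata\v{s}a \v{S}e\v{s}um proved that a uniform bound on the
Ricci tensor of $g(t)$ forces a uniform bound on its full curvature
tensor. We derive this from the evolution equations of the curvature by
one application of the scalar maximum principle and one integration in
time.
\end{abstract}

\section{Introduction}

A smooth family of metrics $g(t)$ is a Ricci flow if
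$(g_{ij})_t=-2R_{ij}$. In the paper that began the subject, Hamilton
solved this equation for a short time and identified the only
obstruction to continuing a solution \cite[Theorem 14.1]{hamilton}.

\begin{theorem}[Hamilton]
\label{thm-hamilton}
Every smooth metric on a compact manifold is the initial value of a
unique Ricci flow on a maximal interval $[0,T)$. If $T<\infty$, then
$|\rem|$ is unbounded on this interval.
\end{theorem}

Our purpose is to give a short proof of the following result from
\cite{sesum}.

\begin{theorem}[\v{S}e\v{s}um]
\label{thm-main}
Suppose that $M$ is compact, $T<\infty$, and $g(t)$ is a Ricci flow with
$|\ric|\le K$ on $M\times[0,T)$ for some constant $K>0$. Then
$\sup_{M\times[0,T)}|\rem|<\infty$.
\end{theorem}

The proof in \cite{sesum} takes a blow up limit by means of Perelman's
noncollapsing theorem \cite{perelman} and Hamilton's compactness theorem,
and ends with the rigidity case of volume comparison. Chen and Wang
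\cite{chenwang}, refining \cite{wang}, avoid the noncollapsing theorem,
but use Shi's estimates \cite{shi}, an injectivity radius estimate and
Cheeger--Gromov limits. Knopf \cite{knopf} notes that the theorem also
follows from Simon's existence theory for continuous initial metrics
\cite{simon}. Kotschwar, Munteanu and Wang \cite{kmw} gave a direct proof
by $L^p$ estimates and Moser iteration. Their method also gives a local
estimate, which we do not pursue.

The proof below needs none of these tools. Like \cite{kmw}, it starts
from the fact that $\partial_t\rem$ is a linear expression in
$\nabla^2\ric$. We show that $|\nabla^2\ric|$ is at most a multiple of
$K\max|\rem|$, so that the growth rate of the curvature is linear in its
maximum instead of quadratic.

The closest earlier argument that we know is due to He \cite{he}, who
estimates the lifespan of a flow with small initial Ricci curvature. He
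controls two derivatives of $\rem$ by Shi's estimates, then $\ric$ and
two of its derivatives, and from these the change in $\rem$. Bamler and
Zhang \cite[Section 6]{bamlerzhang} use a similar mechanism under a
scalar curvature bound. The simplification here is to treat $\rem$ and a
large constant multiple of $\ric$ as a single unknown. All the derivative
estimates then reduce to one inequality
$(\partial_t-\Delta)\Phi\le C\Phi^{3/2}$ for one function $\Phi$. The
form of $\Phi$, a sum weighted by powers of $t$, comes from Bernstein's
method as used by Bando \cite{bando} and Shi \cite{shi}.

\section{Background}

Throughout, $M$ is a compact $n$-manifold without boundary and $g(t)$,
$t\in[0,T)$, is a Ricci flow on it. Norms and covariant derivatives are
those of $g(t)$, and $\Box=\partial_t-\Delta$. We write $A*B$ for a
linear combination, with universal coefficients, of metric contractions
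of $A\otimes B$. We fix a constant $c=c(n)>0$ large enough for
(\ref{eq-speed}) and (\ref{eq-bochner}) below.

The connection and its curvature vary according to
$$\partial_t\Gamma^l_{jk}
=-g^{lm}(\nabla_jR_{km}+\nabla_kR_{jm}-\nabla_mR_{jk}),$$
$$\partial_tR^l_{ijk}
=\nabla_i(\partial_t\Gamma^l_{jk})-\nabla_j(\partial_t\Gamma^l_{ik}).$$
Differentiating also the metrics that occur in the norm, we obtain
\begin{equation}
\label{eq-speed}
\partial_t|\rem|^2\le
c\,\big(|\rem|\,|\nabla^2\ric|+|\ric|\,|\rem|^2\big).
\end{equation}
Hamilton's evolution equations \cite[Section 7]{hamilton} have the form
\begin{equation}
\label{eq-heat}
\Box\rem=\rem*\rem,\qquad \Box\ric=\rem*\ric.
\end{equation}
The term $R_{ik}R^k_j$ in the second equation counts as $\rem*\ric$,
because $\ric$ is a contraction of $\rem$. We record the usual
consequence of differentiating (\ref{eq-heat}).

\begin{lemma}
\label{lem-bochner}
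Let $A=\rem$, or $A=\lambda\ric$ for a constant $\lambda$. For $k=0,1,2$,
\begin{equation}
\label{eq-bochner}
\Box|\nabla^kA|^2\le-2|\nabla^{k+1}A|^2
+c\sum_{i+j=k}|\nabla^i\rem|\,|\nabla^jA|\,|\nabla^kA|,
\end{equation}
where $c$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree two in $A$, so we may take
$\lambda=1$. For any tensor $B$, the Ricci identity and the formula for
$\partial_t\Gamma$ give
$$\Box\nabla B=\nabla\Box B+\rem*\nabla B+\nabla\rem*B.$$
Since $\Box A=\rem*A$, induction on $k$ yields
$\Box\nabla^kA=\sum_{i+j=k}\nabla^i\rem*\nabla^jA$. Now put
$B=\nabla^kA$ in
$\Box|B|^2=-2|\nabla B|^2+2\langle B,\Box B\rangle+\ric*B*B$.
\end{proof}

Our only analytic tool is the scalar maximum principle
\cite[Chapter 4]{chowknopf}. Let $u$ be smooth on $M\times[0,b]$ with
$\Box u\le F(u)$, where $F$ is locally Lipschitz, and let $\phi$ solve
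$\phi'=F(\phi)$ on $[0,b]$. If $u\le\phi$ at $t=0$, then $u\le\phi$ on
$M\times[0,b]$.

\section{Maximum principle argument}

Theorem \ref{thm-main} will follow from the next lemma, whose hypotheses
concern a single time.

\begin{lemma}
\label{lem-key}
There are constants $\theta,C>0$, depending only on $n$, with the
following property. Suppose that $|\rem|\le Q$ and $|\ric|\le K$ on $M$
at time $s$, where $Q,K>0$. Then $|\rem|\le4Q$ at all times $t<T$ in
$[s,s+\theta/Q]$. If $s+\theta/Q<T$, then
$$\partial_t|\rem|^2\le CKQ^2\qquad\text{at time }s+\theta/Q.$$
\end{lemma}

\begin{proof}
Translate time so that $s=0$, and set
$$u_k=|\nabla^k\rem|^2+\frac{Q^2}{K^2}|\nabla^k\ric|^2,\qquad
\Phi=u_0+tu_1+t^2u_2.$$
Add the inequalities (\ref{eq-bochner}) for $A=\rem$ and
$A=\frac{Q}{K}\ric$. By Cauchy--Schwarz and
$|\nabla^i\rem|\le\sqrt{u_i}$,
$$\Box u_k\le-2u_{k+1}+c\sum_{i+j=k}\sqrt{u_iu_ju_k},\qquad k=0,1,2.$$
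These three sums contain six terms in all, and each term satisfies
$$t^k\sqrt{u_iu_ju_k}=\sqrt{(t^iu_i)(t^ju_j)(t^ku_k)}\le\Phi^{3/2}.$$
Therefore
$$\Box\Phi\le(u_1+2tu_2)-2(u_1+tu_2+t^2u_3)+6c\,\Phi^{3/2}
\le6c\,\Phi^{3/2}.$$
At $t=0$ we have $\Phi\le2Q^2$. The function
$\phi(t)=4Q^2(1-6cQt)^{-2}$ solves $\phi'=6c\,\phi^{3/2}$. With
$\theta=1/(12c)$, the maximum principle gives $\Phi\le\phi\le16Q^2$ at
all times $t<T$ in $[0,\theta/Q]$. In particular $|\rem|\le4Q$ at these
times. At $t=\theta/Q$ the same bound also gives
$$|\ric|\le4K,\qquad|\nabla^2\ric|\le4KQ/\theta.$$
Substituting in (\ref{eq-speed}) proves the lemma, with
$C=16c\,(\theta^{-1}+4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $t_0\in(0,T)$ with $CK(T-t_0)\le\frac12$. Then fix
$Q_0\ge\theta/t_0$ such that $|\rem|\le Q_0$ on $M\times[0,t_0]$. Given
$\tau\in(t_0,T)$, let
$$Q=\max\Big\{Q_0,\ \max_{M\times[0,\tau]}|\rem|\Big\}.$$
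For every $t\in[t_0,\tau]$ the time $s=t-\theta/Q$ lies in $[0,\tau]$, so
Lemma \ref{lem-key} applies at $s$. Hence $\partial_t|\rem|^2\le CKQ^2$
on $M\times[t_0,\tau]$. Integrating from $t_0$ at each point of $M$, we
find
$$Q^2\le Q_0^2+CK(T-t_0)\,Q^2\le Q_0^2+\tfrac12Q^2.$$
Thus $Q\le\sqrt2\,Q_0$. Since $Q_0$ does not depend on $\tau$, we have
$|\rem|\le\sqrt2\,Q_0$ on $M\times[0,T)$.
\end{proof}

As in \cite{sesum}, this gives a criterion for continuing the flow.

\begin{corollary}
A Ricci flow on $M\times[0,T)$, with $T<\infty$ and bounded Ricci
curvature, extends smoothly to a longer time interval.
\end{corollary}

\begin{proof}
Its curvature is bounded by Theorem \ref{thm-main}, so $[0,T)$ is not
maximal by Theorem \ref{thm-hamilton}.
\end{proof}

\section{The growth of curvature under an integral Ricci bound}

We close with a further use of Lemma \ref{lem-key}. Because that lemma
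needs the Ricci bound at one time only, it also gives an estimate that
Wang \cite{wang} and Chen and Wang \cite{chenwang} obtained, in a
slightly different normalization, by compactness arguments. The counting
of doubling times below is taken from them. Write
$$m(t)=\max_M|\rem|(\cdot,t),\qquad P(t)=\max_M|\ric|(\cdot,t).$$

\begin{theorem}
Let $C=C(n)$ be the constant of Lemma \ref{lem-key}. If $\Lambda>0$ and
$m(0)\le\Lambda$, then for all $\tau\in[0,T)$
$$m(\tau)\le16\Lambda\exp\Big(C\int_0^\tau P\,dt\Big).$$
\end{theorem}

\begin{proof}
Let $Q_j=2^{j+3}\Lambda$ for $j\ge0$. There is nothing to prove if
$m(\tau)<Q_0$, so assume that $Q_N\le m(\tau)<Q_{N+1}$ with $N\ge0$. For
$0\le j\le N$ let $t_j$ be the first time at which $m=Q_j$. Then
$t_0<\dots<t_N\le\tau$, and $t_0>\theta/\Lambda$ by the first assertion
of Lemma \ref{lem-key}.

Let $1\le j\le N$ and $t\in[t_{j-1},t_j]$. The time $s=t-\theta/Q_j$ lies
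in $[0,t_j]$, so $m(s)\le Q_j$. Applying Lemma \ref{lem-key} at $s$ and
letting $K$ decrease to $P(s)$, we get
$$\partial_t|\rem|^2(\cdot,t)\le CQ_j^2\,P(t-\theta/Q_j).$$
Integrate this over $[t_{j-1},t_j]$ at a point where
$|\rem|(\cdot,t_j)=Q_j$. Since $Q_j^2-Q_{j-1}^2=\frac34Q_j^2$, it follows
that
$$\frac34\le C\int_{I_j}P\,dt,\qquad
I_j=[t_{j-1}-\theta/Q_j,\ t_j-\theta/Q_j].$$
The intervals $I_j$ lie in $[0,\tau]$, and they are disjoint because
$\theta/Q_j$ decreases with $j$. Hence
$\frac34N\le C\int_0^\tau P\,dt$. As $2<e^{3/4}$, we conclude that
$$m(\tau)<16\Lambda\cdot2^N\le
16\Lambda\exp\Big(C\int_0^\tau P\,dt\Big).$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{bamlerzhang} R. H. Bamler, Q. S. Zhang, \emph{Heat kernel and
curvature bounds in Ricci flows with bounded scalar curvature}, Adv.
Math. 319 (2017); arXiv:1501.01291.

\bibitem{bando} S. Bando, \emph{Real analyticity of solutions of
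Hamilton's equation}, Math. Z. 195 (1987), 93--97.

\bibitem{chenwang} X. Chen, B. Wang, \emph{On the conditions to extend
Ricci flow (III)}, Int. Math. Res. Not. (2013); arXiv:1107.5110.

\bibitem{chowknopf} B. Chow, D. Knopf, \emph{The Ricci flow: an
introduction}, Math. Surveys Monogr. 110, Amer. Math. Soc., 2004.

\bibitem{hamilton} R. S. Hamilton, \emph{Three-manifolds with positive
Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem{he} F. He, \emph{Existence, lifespan and transfer rate of Ricci
flows on manifolds with small Ricci curvature}, arXiv:1604.07923.

\bibitem{knopf} D. Knopf, \emph{Estimating the trace-free Ricci tensor in
Ricci flow}, Proc. Amer. Math. Soc. 137 (2009); arXiv:0711.1153.

\bibitem{kmw} B. Kotschwar, O. Munteanu, J. Wang, \emph{A local curvature
estimate for the Ricci flow}, J. Funct. Anal. 271 (2016);
arXiv:1512.04501.

\bibitem{perelman} G. Perelman, \emph{The entropy formula for the Ricci
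flow and its geometric applications}, arXiv:math/0211159.

\bibitem{sesum} N. \v{S}e\v{s}um, \emph{Curvature tensor under the Ricci
flow}, Amer. J. Math. 127 (2005), 1315--1324; arXiv:math/0311397.

\bibitem{shi} W.-X. Shi, \emph{Deforming the metric on complete
Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem{simon} M. Simon, \emph{Deformation of $C^0$ Riemannian metrics
in the direction of their Ricci curvature}, Comm. Anal. Geom. 10 (2002),
1033--1074.

\bibitem{wang} B. Wang, \emph{On the conditions to extend Ricci flow
(II)}, Int. Math. Res. Not. (2012); arXiv:1107.5107.

\end{thebibliography}

\end{document}
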